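\documentclass[11pt]{amsart}
\usepackage[vmargin=1in, hmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\HBI}{\mathcal{H}_B\mathcal{I}}
\newcommand{\La}{{\textstyle\bigwedge}}
\newcommand{\lam}{\langle\lambda\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\varnothing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
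\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ad}{ad}

\title[Cup products for handlebody Torelli groups]{A short calculation of cup products for handlebody Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holden determined which cup products of Johnson classes vanish in the second rational cohomology of the handlebody Torelli group $\HI_{g,p}^b$ for $g\geq 6$. We give a short proof of this theorem that can be checked by hand. It replaces the decomposition of an exterior square into irreducibles with linear algebra in a three dimensional space. We also reprove Holden's companion theorem for the larger group $\HBI_{g,p}^b$ for $g \geq 3$, and we confirm the conjecture about the one module which that theorem left undecided.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Torelli subgroups of the mapping class group and of $\Aut(F_g)$}
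Write $\Sigma_{g,p}^b$ for a closed oriented genus $g$ surface carrying $p$ marked points and $b$ marked disks, where $p+b\leq 1$, and put $H=H_1(\Sigma_{g,p}^b;\Q)$. The mapping classes that act trivially on $H$ form the Torelli group $\mathcal I_{g,p}^b$. Johnson \cite{Johnson} constructed a homomorphism $\tau$ from this group to $\La^3H$, or to $(\La^3H)/H$ if $p=b=0$. Cup products of the resulting degree one classes were calculated by Hain \cite{Hain}, Morita \cite{MoritaLinear}, and Habegger--Sorger \cite{HS}; see \cite{Putman} for an exposition. The Torelli subgroup $IA_g$ of $\Aut(F_g)$ has a similar homomorphism $J$, and for it the calculation is due to Pettet \cite{Pettet}.

\subsection{Torelli subgroups of the handlebody group}
Choose a handlebody bounded by $\Sigma_{g,p}^b$, and let $V$ be its first rational homology. The mapping classes that extend over it form the handlebody group. Holden \cite{Holden} studies the subgroups $\HI_{g,p}^b\subset\HBI_{g,p}^b$ of the handlebody group that act trivially on $H$ and on $V$, respectively.

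\subsection{Results for $\HI_{g,p}^b$}
Let $U$ (if $p+b=1$) or $\bar U$ (if $p=b=0$) be the rational span of $\tau(\HI_{g,p}^b)$. The map that $\tau$ induces on second rational cohomology is the cup product
\[
\tau^*\colon \La^2U^*\to H^2(\HI_{g,p}^b;\Q)\quad (p+b=1),\qquad \tau^*\colon\La^2\bar U^*\to H^2(\HI_g;\Q).
\]
Its kernel is a representation of $\SL_g(\Q)$. Our main goal is a simple proof of the following theorem. The notation $[\rho;\sigma]$ for irreducible modules is explained in Section \ref{section:rep}.

\begin{maintheorem}[Holden \cite{Holden}]\label{theorem:A}
For $g\geq6$, the irreducible $\SL_g(\Q)$ modules in $\ker(\tau^*)$ and their multiplicities are those in Table \ref{table:A}.
\end{maintheorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Highest Weight}&\textbf{Module}&$\HI_g$&$\HI_{g,1}$&$\HI_g^1$\\ \hline
$(0,\dots,0)$&$[\no;\no]$&1&1&2\\
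$(0,\dots,0,1,0)$&$[\no;11]$&0&1&1\\
$(0,1,0,\dots,0)$&$[11;\no]$&0&1&1\\
$(0,1,0,\dots,0,1,0)$&$[11;11]$&1&1&1\\
$(0,2,0,\dots,0)$&$[22;\no]$&1&1&1\\
$(1,0,\dots,0,1)$&$[1;1]$&1&2&2\\
$(1,0,\dots,0,1,1)$&$[1;21]$&1&1&1\\
$(1,1,0,\dots,0,1)$&$[21;1]$&1&1&1\\
$(2,0,\dots,0)$&$[2;\no]$&1&1&1\\
$(2,0,\dots,0,2)$&$[2;2]$&1&1&1\\ \hline
\end{tabular}
\medskip
\caption{Multiplicities in $\ker(\tau^*)$}\label{table:A}
\end{table}

\subsection{Results for $\HBI_{g,p}^b$}
Pairing $J$ with the action on $H$ gives a homomorphism $\Theta$ from $\HBI_{g,p}^b$ onto a lattice in
\[
W=(\La^2V\otimes V^*)\oplus\Sym^2V^*\quad(p+b=1),\qquad \overline W=W/V\quad(p=b=0).
\]
As before, $\Theta^*$ is the cup product from $\La^2W^*$ or $\La^2\overline W^*$ to $H^2(\HBI_{g,p}^b;\Q)$.

\begin{maintheorem}\label{theorem:B}
For $g\geq3$, there is an isomorphism of $\SL_g(\Q)$ modules
\[
\ker(\Theta^*)\cong\begin{cases}[1;21]\oplus[11;1]&(p=b=0),\\ [1;21]\oplus[11;1]\oplus[\no;11]\oplus[1;\no]&(p+b=1).\end{cases}
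\]
\end{maintheorem}

Holden proved this except for the summand $[11;1]$, whose presence is a conjecture in \cite{Holden}. Its highest weight is $(0,1,0,\dots,0,1)$ for $g\geq4$ and $(0,2)$ for $g=3$.

\subsection{Proof outline for Theorem \ref{theorem:A}}
Dually, we need the image $Z$ of $\tau_*\colon H_2(\HI_g^1;\Q)\to\La^2U$. It is killed by Morita's bracket (Section \ref{section:lower}) and it contains the classes of abelian cycles. The difficulty is to show that these two bounds meet. The proof in \cite{Holden} decomposes $\La^2U$ by computer, finding $32$ different highest weights, and treats the modules one at a time.

We never decompose $\La^2U$. The bracket lifts to a contraction $C\colon\La^2U\to\Sym^2(\La^2H)$, and we test $C$ on weights with entries $0,\pm1$, modulo all larger weights. This loses no information. It also shrinks the target to a space of dimension at most three, and leaves only a few monomials in the source. In Section \ref{section:upper} we see that pairs with disjoint handles generate $\ker(C)$, and that one more family of commuting pairs generates the rest of the kernel of the bracket. Section \ref{section:cap} deduces the cases $\HI_{g,1}$ and $\HI_g$ from two five term exact sequences.

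\subsection{Proof outline for Theorem \ref{theorem:B}}
In Section \ref{section:theta} we treat the three K\"unneth summands of $\La^2W$ separately. One is irreducible, one is controlled by a single weight space, and the mixed summand is controlled by a Koszul complex.

\subsection{Related work}
The strategy of playing abelian cycles against the bracket goes back to Hain \cite{Hain} and is used by Sakasai \cite{Sakasai}, Pettet \cite{Pettet}, and Holden. Our abelian cycles are of the same kinds as those in \cite{Holden}, and the use of $J_2$ and $\tau$ as obstructions for $\HBI_{g,p}^b$ also comes from there. Faes \cite{Faes} determined the image of the second Johnson homomorphism on the handlebody group. For the full Torelli group, Faes--Massuyeau--Sato \cite{FMS} find integral generators for the kernel of the corresponding bracket by computing in a symplectic basis. Our generic monomials are an elementary substitute for the graphs of classical invariant theory, as used in \cite{GN,KRW,Lindell}, and the functor in Section \ref{section:rep} is a variant of the Schur functor; compare \cite{SS}. None of the cup product calculations cited above is used in our proofs.

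\section{Preliminaries}

\subsection{Conventions}
Homology has rational coefficients from now on. Fix a standard symplectic basis of $H$, with intersection numbers $\omega(a_i,b_i)=1$ and with the $b_i$ represented by meridians. We identify $V$ with the span of the $a_i$ and write $L\cong V^*$ for the span of the $b_i$. We call $a_i$ and $b_i$ the \emph{letters} on the \emph{handle} $i$. Products in $\La^*H$ are written by juxtaposition, and a \emph{monomial} is any product of letters in the space under discussion. For a set of handles $I$, let $H_I$ be the span of its letters and let $\omega_I=\sum_{i\in I}a_ib_i$. We also write $\omega$ for $\sum_{i=1}^ga_ib_i$.

For $i\neq j$, define elements of $\mathfrak{sp}(H)$ by
\[
E_{ij}\colon\ a_j\mapsto a_i,\ \ b_i\mapsto-b_j,\qquad\qquad X_{ij}\colon\ a_i\mapsto b_j,\ \ a_j\mapsto b_i,
\]
with all other letters sent to zero. They act on tensors as derivations. The handlebody group maps onto the stabilizer of $L$ in $\operatorname{Sp}_{2g}(\Z)$ \cite{Hirose}, which contains $1+E_{ij}$ and $1+X_{ij}$. The logarithm of a unipotent operator is a polynomial in that operator. Hence a space of tensors that is preserved by the handlebody group is preserved by every $E_{ij}$ and $X_{ij}$.

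\subsection{The Johnson homomorphisms}\label{subsection:johnson}
We use three standard facts.

First \cite{Johnson}, the map $\tau\colon\mathcal I_g^1\to\La^3H$ is equivariant, is natural for inclusions of subsurfaces, and factors through $\mathcal I_{g,1}$. It takes the point push along a loop of class $y$ to $\pm\omega y$, so it induces $\mathcal I_g\to\La^3H/\omega H$. It takes a bounding pair map of class $y$ that cuts off the handles in $I$ to $\pm\omega_Iy$.

Second \cite[Lemma 2.5]{MoritaCasson}, the span $U$ of $\tau(\HI_g^1)$ has as a basis the monomials containing at least one letter $b_i$. Thus $\bar U=U/\omega H$, and
\[
U=A\oplus B\oplus\La^3L,\qquad\text{where } A=\La^2V\otimes L\text{ and } B=V\otimes\La^2L.
\]
(In genus at most two, $U=\omega H$ is spanned by disk pushes.) Put $U_I=U\cap\La^3H_I$.

For the third fact, let $S=\Sym^2(\La^2H)$ and write $(\alpha|\alpha')\in S$ for the product of $\alpha,\alpha'\in\La^2H$. We call $(xy|zw)$ a \emph{tree}. Regard $\La^4H$ as a subspace of $S$ via
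\[
\iota(xyzw)=(xy|zw)-(xz|yw)+(xw|yz),
\]
and let $D=S/\La^4H$. Define an $\mathfrak{sp}(H)$-equivariant map $C\colon\La^2(\La^3H)\to S$ by
\[
C(x_1x_2x_3\wedge y_1y_2y_3)=\sum_{i,j\in\Z/3}\omega(x_i,y_j)\,(x_{i+1}x_{i+2}|y_{j+1}y_{j+2}).
\]
The \emph{bracket} $\br$ is $C$ followed by the projection to $D$. The second Johnson homomorphism $\tau_2\colon\ker(\tau)\to D$ is invariant under conjugation by $\mathcal I_g^1$ and, suitably normalized, satisfies
\begin{equation}\label{eq:tau2}
\tau_2([f,h])=\br(\tau(f)\wedge\tau(h))\qquad(f,h\in\mathcal I_g^1).
\end{equation}
This is due to Morita \cite{MoritaCasson,MoritaTorelli}; see \cite[Section 2.1]{Faes} for the description by trees. From now on, $C$ and $\br$ are restricted to $\La^2U$.

\subsection{Five term exact sequence}
For a normal subgroup $N$ of a group $G$, the sequence
\begin{equation}\label{eq:five}
H_2(G)\to H_2(G/N)\to H_1(N)_G\to H_1(G)
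\end{equation}
is exact \cite{Stallings}. If $G/N$ is abelian, the middle map takes $\bar f\wedge\bar h$ to the class of $[f,h]$. This gives the following.

\begin{lemma}\label{lemma:five}
Let $\varphi$ be a homomorphism from $G$ onto a lattice in a rational vector space $M$, and let $\psi$ be a $G$-conjugation invariant homomorphism from $\ker(\varphi)$ to a rational vector space. Then $\varphi(f)\wedge\varphi(h)\mapsto\psi([f,h])$ defines a linear map on $\La^2M$ that kills the image of $\varphi_*\colon H_2(G)\to\La^2M$.
\end{lemma}

\subsection{Abelian cycles}
Let $Z$ be the image of $\tau_*\colon H_2(\HI_g^1)\to\La^2U$. It is preserved by the $E_{ij}$ and $X_{ij}$. Commuting elements $f,h\in\HI_g^1$ determine a map of a torus, which shows that $\tau(f)\wedge\tau(h)\in Z$.

\begin{lemma}\label{lemma:cycles}
Let $u\in U_I$ be a monomial. Then $Z$ contains
\begin{itemize}
\item the \emph{disjoint pairs} $u\wedge u'$, where $u'\in U$ is a monomial on handles outside $I$;
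\item the \emph{nested pairs} $u\wedge\omega_Iy$, where $y$ is a letter on a handle outside $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut off the handles in $I$ by a disk in the handlebody. This gives a subsurface $\Sigma_I$ that misses the marked disk and has homology $H_I$. By Morita's description of $U$, applied to the smaller handlebody, $U_I$ is spanned by the values of $\tau$ on elements of $\HI_g^1$ supported in $\Sigma_I$. Disjoint sets of handles have disjoint subsurfaces, which gives the first claim.

For the second, take a simple closed curve $\gamma$ of class $y$ that misses $\Sigma_I$, and let $\gamma'$ be a band sum of $\gamma$ with $\partial\Sigma_I$. Then $\gamma\cup\gamma'$ bounds an annulus in the handlebody, so the bounding pair map $T_\gamma T_{\gamma'}^{-1}$ lies in $\HI_g^1$. It is supported outside $\Sigma_I$, and $\tau$ takes it to $\pm\omega_Iy$.
\end{proof}

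\section{Representation theory}\label{section:rep}

We work with $\mathfrak{gl}_g$ modules, giving $a_i$ the weight $\eps_i$ and $b_i$ the weight $-\eps_i$; see \cite{FH} for background. For partitions $\rho$ and $\sigma$, let $[\rho;\sigma]$ be the irreducible module with highest weight $(\rho_1,\rho_2,\dots,0,\dots,-\sigma_2,-\sigma_1)$. Its dual is $[\sigma;\rho]$. The consecutive differences of these entries give its highest weight for $\SL_g$ in the notation of Table \ref{table:A}. \emph{Until the end of Section \ref{section:cap}, we assume that $g\geq6$.}

\subsection{Standard weights}
The \emph{norm} of a weight is the sum of the absolute values of its entries. By convexity, the weights of $[\rho;\sigma]$ have norm at most $|\rho|+|\sigma|$. The \emph{standard weight of type $(r,s)$} is
\[
\lambda=\eps_1+\dots+\eps_r-\eps_{r+1}-\dots-\eps_n,\qquad n=r+s .
\]
It is the total weight of the letters $x_1,\dots,x_n$, where $x_i=a_i$ for $i\leq r$ and $x_i=b_i$ for $i>r$. Given a module $M$, let $M^{>n}$ be the sum of its submodules $[\rho;\sigma]$ with $|\rho|+|\sigma|>n$. It contains every weight vector of norm greater than $n$. Define
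\[
M\lam=\text{the weight $\lambda$ subspace of }M/M^{>n}.
\]
By complete reducibility, $M\mapsto M\lam$ is an exact functor.

\begin{lemma}\label{lemma:detect}
If $|\rho|+|\sigma|\leq g$, then $[\rho;\sigma]\lam\neq0$ exactly when $\lambda$ has type $(|\rho|,|\sigma|)$. In particular, a subquotient $M$ of $H^{\otimes4}$ or $H^{\otimes6}$ vanishes if $M\lam=0$ for all standard $\lambda$ with $n\in\{0,2,4,6\}$.
\end{lemma}

\begin{proof}
If $[\rho;\sigma]\lam\neq0$, then $|\rho|+|\sigma|=r+s$, and summing the entries of a weight gives $|\rho|-|\sigma|=r-s$. Conversely, if $(r,s)=(|\rho|,|\sigma|)$, then the highest weight dominates $(1^r,0^{g-n},(-1)^s)$. This permutation of $\lambda$ is therefore a weight of $[\rho;\sigma]$, and so is $\lambda$.
\end{proof}

\subsection{Generic monomials}
Call a monomial of weight $\lambda$ \emph{generic} if no letter occurs in it twice. Its letters are then $x_1,\dots,x_n$ together with pairs $a_j,b_j$ on distinct \emph{extra} handles $j>n$.

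\begin{lemma}\label{lemma:generic}
Let $M$ be $\La^2U$, $S$, $\La^4H$, or $H^{\otimes4}$. Then $M\lam$ is spanned by generic monomials, and the class of a generic monomial is unchanged when its extra handles are renumbered.
\end{lemma}

\begin{proof}
Let $m$ be a monomial of weight $\lambda$ with $d\leq6$ letters. There is nothing to prove if $n=d$. Otherwise $m$ uses at most $n+(d-n)/2\leq5$ handles, so some handle $j$ is unused. Let $i$ be a handle such that $m$ contains both $a_i$ and $b_i$.

If $\lambda_i\geq0$, let $m'$ be the result of changing one $b_i$ in $m$ to $b_j$. Its weight $\lambda+\eps_i-\eps_j$ has norm $n+2$, so $E_{ji}m'\in M^{>n}$. In $M\lam$, this says that $m$ is the sum of the monomials obtained from $m'$ by changing one $a_i$ to $a_j$. If $\lambda_i<0$, we get the same kind of identity by changing one $a_i$ to $a_j$ and applying $E_{ij}$.

If $m$ is not generic, we can choose $i$ to carry at least three of its letters. The identity then expresses $m$ through monomials that use more handles, and repeating this leads to generic monomials. If $m$ is generic and $i$ is an extra handle, the identity renames $i$ as $j$. Such moves generate all renumberings.
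\end{proof}

For $n\in\{0,2,4\}$, set
\[
(x,y,z,w)=\begin{cases}(x_1,x_2,x_3,x_4)&n=4,\\(x_1,x_2,a_3,b_3)&n=2,\\(a_1,b_1,a_2,b_2)&n=0,\end{cases}
\]
and define three trees $t_0=(xy|zw)$, $t_1=(xz|yw)$, and $t_2=(xw|yz)$.

\begin{lemma}\label{lemma:trees}
The trees $t_0,t_1,t_2$ form a basis of $S\lam$, and $(\La^4H)\lam$ is the line spanned by $t_0-t_1+t_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:generic}, only the independence of the $t_i$ needs proof. Given a generic monomial $m\in H^{\otimes4}$, contract the pairs of positions occupied by its extra handles, using the pairing that sends $a_i\otimes b_i$ to $1$ and all other pairs of letters to $0$. This is an equivariant map to $H^{\otimes n}$, so it kills $(H^{\otimes4})^{>n}$. Taking the coefficient of the word that remains of $m$, we get a functional on $H^{\otimes4}\lam$. It is $1$ on the renumberings of $m$ and $0$ on all other generic monomials.

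Under the embedding $S\subset H^{\otimes4}$, the $t_i$ are combinations of three disjoint sets of generic monomials. When $n=0$, exchanging the two extra handles fixes each $t_i$. So our functionals separate the $t_i$.
\end{proof}

\section{Lower bound on $\ker(\tau^*)$ for $\HI_g^1$}\label{section:lower}

The kernel of $\tau^*$ is dual to $\La^2U/Z$. Lemma \ref{lemma:five} and \eqref{eq:tau2} give at once:

\begin{proposition}\label{prop:lower}
We have $Z\subset\ker(\br)$.
\end{proposition}

We record two calculations for later use. The first is the decomposition of $D$, which is the Schur functor $\mathbb S_{22}$ applied to $V\oplus L$. The Littlewood--Richardson and Pieri rules give
\begin{equation}\label{eq:D}
\begin{split}
D={}&\mathbb S_{22}V\oplus(\mathbb S_{21}V\otimes L)\oplus(\Sym^2V\otimes\Sym^2L)\\
&\oplus(\La^2V\otimes\La^2L)\oplus(V\otimes\mathbb S_{21}L)\oplus\mathbb S_{22}L\\
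={}&[22;\no]\oplus\big([21;1]\oplus[2;\no]\oplus[11;\no]\big)\oplus\big([2;2]\oplus[1;1]\oplus[\no;\no]\big)\\
&\oplus\big([11;11]\oplus[1;1]\oplus[\no;\no]\big)\oplus\big([1;21]\oplus[\no;2]\oplus[\no;11]\big)\oplus[\no;22].
\end{split}
\end{equation}
For the second, let $u=u_1u_2u_3\in U_I$ and $v\in H$, and put $u(v)=\sum_i\omega(u_i,v)u_{i+1}u_{i+2}$. The definition of $C$ gives
\begin{equation}\label{eq:nested}
C(u\wedge\omega_Iv)=(u(v)|\omega_I)-\sum_{i\in\Z/3}(u_{i+1}u_{i+2}|u_iv)=(u(v)|\omega_I)-\iota(uv).
\end{equation}

\begin{lemma}\label{lemma:push}
The map $\alpha\mapsto(\alpha|\omega)$ embeds $\La^2H$ in $D$, and its image is $\br(U\wedge\omega H)$. The bracket of $\Omega=\sum_i\omega a_i\wedge\omega b_i$ is $(g-1)(\omega|\omega)$.
\end{lemma}

\begin{proof}
The module $\La^2H=[11;\no]\oplus[1;1]\oplus[\no;11]\oplus[\no;\no]$ is multiplicity free, and its summands contain $a_1a_2$, $a_1b_2$, $b_1b_2$, and $\omega$. Grade $D$ by the multiset of letters. For each of these four elements $\alpha$, some homogeneous part of $(\alpha|\omega)$ is a nonzero multiple of a tree on four distinct letters, which is nonzero in $D$. This proves injectivity.

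By \eqref{eq:nested}, we have $\br(u\wedge\omega v)=(u(v)|\omega)$. The elements $u(v)$ span $\La^2H$, because $(\alpha b_j)(a_j)=-\alpha$ if the monomial $\alpha$ avoids the handle $j$. Finally, $(\omega a_i)(b_i)=\omega-a_ib_i$, and these sum to $(g-1)\omega$.
\end{proof}

\section{Upper bound on $\ker(\tau^*)$ for $\HI_g^1$}\label{section:upper}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:upper}
We have $Z=\ker(\br)$. The image of $\br$ is the sum of all the modules in \eqref{eq:D} other than $[22;\no]$ and $[2;\no]$.
\end{proposition}

Let $Z_1\subset\La^2U$ be the subspace generated by the disjoint pairs under the operators $E_{ij}$ and $X_{ij}$. Let $Z_2$ be generated in the same way by the disjoint and nested pairs together. Both are spanned by weight vectors, so both are $\mathfrak{gl}_g$ submodules. Lemma \ref{lemma:cycles} and Proposition \ref{prop:lower} give
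\[
Z_1\subset Z_2\subset Z\subset\ker(\br).
\]

\begin{lemma}\label{lemma:main}
We have $Z_1=\ker(C)$. For $n\leq4$, the subspace $(\im C)\lam$ of $S\lam$ has the basis shown in Table \ref{table:C}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
\textbf{Type of $\lambda$}&\textbf{Basis of $(\im C)\lam$}\\ \hline
$(4,0)$&empty\\
$(3,1),\ (2,2),\ (1,3),\ (0,4)$&$t_0,\quad t_1,\quad t_2$\\
$(2,0)$&$t_0,\quad t_2-t_1$\\
$(1,1),\ (0,2)$&$t_0,\quad t_2-t_1,\quad -2t_2$\\
$(0,0)$&$t_0,\quad 2t_2-t_1$\\ \hline
\end{tabular}
\medskip
\caption{The image of $C$}\label{table:C}
\end{table}

\begin{proof}
The map $C$ is equivariant and kills disjoint pairs, so it factors through $R=\La^2U/Z_1$. We will find a spanning set of each $R\lam$ that $C$ takes bijectively to the corresponding row of Table \ref{table:C}. Each row is independent by Lemma \ref{lemma:trees}, so Lemma \ref{lemma:detect} will show that $C$ is injective on $R$.

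By Lemma \ref{lemma:generic}, we only need to consider generic monomials $u\wedge u'$, up to sign and renumbering. Let $c$ be the number of extra handles that are \emph{split}, with one letter in $u$ and one in $u'$.

\medskip\noindent$\boxed{c=0}$: The monomial is a disjoint pair, so it vanishes in $R$. In particular, $R\lam=0$ when $n=6$.

\medskip\noindent$\boxed{c=1}$: Give the split handle the number $5$, and let the other letters be $x,y,z,w$. These are divided into two pairs. Any of the three divisions can occur if $n=4$, but only $xy|zw$ can occur if $n\leq 2$. Each division, say $xy|zw$, has two possible monomials
\[
xya_5\wedge b_5zw\qquad\text{and}\qquad xyb_5\wedge a_5zw,
\]
and $C$ takes them to $\pm(xy|zw)$. If $\lambda$ has type $(4,0)$, then neither lies in $\La^2U$. Otherwise at least one does. If both do, then so does the disjoint pair $xya_5\wedge a_6zw$, and
\[
X_{56}(xya_5\wedge a_6zw)=xyb_6\wedge a_6zw+xya_5\wedge b_5zw
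\]
shows that the two agree up to sign in $R\lam$. So each division contributes one generator.

\medskip\noindent$\boxed{c=2}$: Here $n=2$, since $c$ is odd when $n=0$. The candidates are
\[
m_0=xb_3b_4\wedge ya_3a_4,\qquad m_1=xa_3b_4\wedge yb_3a_4,\qquad m_2=xa_3a_4\wedge yb_3b_4 .
\]
The monomial $m_1$ always lies in $\La^2U$, while $m_0$ does only for $y=b_2$ and $m_2$ does only for $x=b_1$. We can discard $m_2$: if $x=b_1$, then $y=b_2$, and in $R\lam$ we have
\[
0=X_{35}X_{46}(xa_3a_4\wedge ya_5a_6)=m_0+2m_1+m_2 .
\]
The images in $S\lam$ of the remaining generators are
\begin{align*}
C(m_1)&=(xb_4|ya_4)-(xa_3|yb_3)=t_2-t_1,\\
C(m_0)&=-(xb_4|ya_4)-(xb_3|ya_3)=-2t_2 .
\end{align*}

\noindent$\boxed{c=3}$: Here $n=0$. Since $a_1a_2a_3\notin U$, there is only one monomial, and
\[
C(a_1a_2b_3\wedge b_1b_2a_3)=(a_2b_3|b_2a_3)+(a_1b_3|b_1a_3)-(a_1a_2|b_1b_2)=2t_2-t_1 .
\]

Collecting the four cases gives Table \ref{table:C}.
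\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lemma:main}, the map $C$ identifies $\ker(\br)/Z_1$ with $\im(C)\cap\La^4H$. Hence $(\ker(\br)/Z_1)\lam$ vanishes for $n=6$, and for $n\leq4$ it lies in the line spanned by $t_0-t_1+t_2$. For the types $(4,0)$ and $(0,0)$, Table \ref{table:C} shows that this vector is not in $(\im C)\lam$. For every other type, $w\in L$ and the handle of $x$ is not in the set $I$ of handles of $y,z,w$. Then $yzw\wedge\omega_Ix$ is a nested pair, and \eqref{eq:nested} gives
\[
C(yzw\wedge\omega_Ix)=-\iota(yzwx)=t_0-t_1+t_2 .
\]
So $(\ker(\br)/Z_2)\lam=0$ in all cases, and $Z_2=Z=\ker(\br)$ by Lemma \ref{lemma:detect}.

Now reduce Table \ref{table:C} modulo $t_0-t_1+t_2$. We find that $(\coker\br)\lam$ is all of $D\lam$ for type $(4,0)$, is one dimensional for type $(2,0)$, and vanishes otherwise. By Lemma \ref{lemma:detect} and \eqref{eq:D}, the cokernel consists of $[22;\no]$ and exactly one of $[2;\no]$ and $[11;\no]$. The module $[11;\no]$ is in the image by Lemma \ref{lemma:push}.
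\end{proof}

\section{Determination of $\ker(\tau^*)$ for $\HI_{g,1}$ and $\HI_g$}\label{section:cap}

An isotopy of the boundary of a handlebody extends to the interior. The Birman exact sequences \cite[Chapter 4]{Primer} therefore restrict to extensions
\[
1\to\Z\to\HI_g^1\to\HI_{g,1}\to1,\qquad 1\to\pi_1(\Sigma_g)\to\HI_{g,1}\to\HI_g\to1 .
\]

\begin{proof}[Proof of Theorem \ref{theorem:A}]
We calculate $\coker(\tau_*)$ in each case.

\medskip\noindent$\boxed{\HI_g^1}$: The cokernel is $\im(\br)$, by Proposition \ref{prop:upper}.

\medskip\noindent$\boxed{\HI_{g,1}}$: Let $Z'\supset Z$ be the image of $H_2(\HI_{g,1})$ in $\La^2U$. Applying \eqref{eq:five} to the first extension gives $\dim(Z'/Z)\leq1$. The fundamental class of the point pushing subgroup $\pi_1(\Sigma_g)$ maps to $\pm\Omega$, and $\Omega\notin Z$ by Lemma \ref{lemma:push}. So $Z'=Z+\Q\Omega$, and the cokernel is $\im(\br)/\Q(\omega|\omega)$.

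\medskip\noindent$\boxed{\HI_g}$: The map $H_1(\Sigma_g)\to H_1(\HI_{g,1})$ is injective, since its composition with $\tau$ is $v\mapsto\pm\omega v$. Applying \eqref{eq:five} to the second extension shows that $H_2(\HI_{g,1})\to H_2(\HI_g)$ is onto. So the image of $H_2(\HI_g)$ in $\La^2\bar U=\La^2U/(U\wedge\omega H)$ equals the image of $Z'$. By Lemma \ref{lemma:push}, the cokernel is $\im(\br)/(\La^2H|\omega)$.

\medskip
The three cokernels are thus obtained from \eqref{eq:D} by deleting $[22;\no]$ and $[2;\no]$, then one copy of $[\no;\no]$, and then one copy each of $[11;\no]$, $[1;1]$, and $[\no;11]$. Their duals are the three columns of Table \ref{table:A}.
\end{proof}

\section{Determination of $\ker(\Theta^*)$ for $\HBI_{g,p}^b$}\label{section:theta}

In this section we only assume that $g\geq3$.

\subsection{Setup}
Let $p+b=1$ and $G=\HBI_{g,p}^b$. Identify $A$ with the degree one derivations of the free Lie algebra $\mathcal L$ on $V$, so that $a_ia_jb_k$ sends $a_k$ to $[a_i,a_j]$ and kills the other generators. Then $\omega v$ is $\ad(v)$. The action on the fundamental group of the handlebody gives Johnson homomorphisms
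\[
J\colon G\to A,\qquad J_2\colon\ker(J)\to\Hom(V,\mathcal L_3).
\]
The map $J_2$ is invariant under conjugation by $G$ and takes $[f,h]$ to the commutator of the derivations $J(f)$ and $J(h)$, up to sign; see \cite[Section 2]{Pettet}. We fix signs so that $J$ restricts on $\HI_{g,p}^b$ to the $A$ component of $\tau$.

An element $f\in G$ acts on $H$ as $1+X_f$, where $X_f\colon V\to L$ lies in $P=\Sym^2L$. By definition, $\Theta(f)=(J(f),X_f)\in W=A\oplus P$. The twist about the $i$th meridian has $\Theta=(0,\pm b_i^2)$. Let $Y$ be the image of $\Theta_*$ in
\[
\La^2W=\La^2A\oplus(A\otimes P)\oplus\La^2P .
\]
It is preserved by the $E_{ij}$, hence by $\SL_g(\Q)$. It contains the projection of $Z$ to $\La^2A$. Define $\beta_1\colon\La^2A\to\Hom(V,\mathcal L_3)$ by the commutator of derivations, and $\beta_2\colon A\otimes P\to B$ by $\beta_2(u\otimes X)=Xu$, where $X$ acts on $\La^3H$ as a derivation. We will prove the following.

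\begin{proposition}\label{prop:theta}
For $p+b=1$, we have $Y=\ker(\beta_1)\oplus\ker(\beta_2)\oplus\La^2P$. The images of $\beta_1$ and $\beta_2$ are $[21;1]\oplus[11;\no]$ and $B=[1;11]\oplus[\no;1]$.
\end{proposition}

\subsection{The module $\La^2P$ and the lower bound on $\ker(\Theta^*)$}
Twists about disjoint meridians commute, so $b_1^2\wedge b_2^2\in Y$. The module $\La^2P=[\no;31]$ is irreducible, so it lies in $Y$.

Applying Lemma \ref{lemma:five} to $J_2$ shows that $\beta_1$, extended by zero on the other two summands, kills $Y$. Next, $\ker(\Theta)$ lies in $\HI_{g,p}^b$, and $\tau$ maps it into $B\oplus\La^3L$. The action of $G$ on this space changes only the $\La^3L$ component. So the $B$ component of $\tau$ is a conjugation invariant homomorphism $\ker(\Theta)\to B$, and Lemma \ref{lemma:five} gives a map $\La^2W\to B$ that kills $Y$. For $f\in G$ and $h\in\HI_{g,p}^b$, equivariance gives $\tau([f,h])=f_*\tau(h)-\tau(h)$, whose $B$ component is $X_fJ(h)$. So this map is zero on $\La^2A$ and is $\pm\beta_2$ on $A\otimes P$. It is zero on $\La^2P\subset Y$ as well. Therefore
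\[
Y\subset\ker(\beta_1)\oplus\ker(\beta_2)\oplus\La^2P .
\]
It remains to show that $Y$ contains the two kernels and to identify the two images.

\subsection{The module $\La^2A$}
For distinct indices, write $\kappa_{ij}=a_ia_jb_j$ and $\mu_{ijk}=a_ia_jb_k$. The entries of each weight of $\La^2A$ sum to $2$, so every irreducible summand has $\nu=\eps_1+\eps_2$ as a weight. The monomials of weight $\nu$ are
\[
\kappa_{1i}\wedge\kappa_{2j},\qquad\mu_{12k}\wedge\kappa_{kj},\qquad\mu_{1ij}\wedge\mu_{2ji}.
\]
We claim that modulo $Y$ they are all combinations of the $2g-3$ monomials
\[
\kappa_{12}\wedge\kappa_{21},\qquad\kappa_{1k}\wedge\kappa_{2k},\qquad\mu_{12k}\wedge\kappa_{k1}\qquad(3\leq k\leq g).
\]
By Lemma \ref{lemma:cycles}, $Y$ contains $\kappa_{ij}\wedge\kappa_{kl}$ and $\kappa_{ij}\wedge(\kappa_{ki}+\kappa_{kj})$ for distinct $i,j,k,l$. This proves the claim for the monomials $\kappa_{1i}\wedge\kappa_{2j}$. For the others, take distinct $i,j,k\geq3$ (as many as each line requires) and use the following elements of $Y$ in turn:
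\begin{align*}
E_{2k}\big(\kappa_{12}\wedge(\kappa_{k1}+\kappa_{k2})\big)&=-\mu_{12k}\wedge(\kappa_{k1}+\kappa_{k2})+\kappa_{12}\wedge(\kappa_{21}+\kappa_{2k}),\\
E_{2k}(\kappa_{12}\wedge\kappa_{kj})&=-\mu_{12k}\wedge\kappa_{kj}+\kappa_{12}\wedge\kappa_{2j},\\
E_{ji}E_{1j}(\kappa_{i1}\wedge\kappa_{2j})&=-\mu_{1ij}\wedge\mu_{2ji}+(\kappa_{1j}-\kappa_{1i})\wedge\kappa_{2j}\\
&\qquad+\mu_{12j}\wedge\kappa_{j1}-\mu_{12i}\wedge\kappa_{i1}.
\end{align*}

The target of $\beta_1$ is $\mathbb S_{21}V\otimes L=[21;1]\oplus[11;\no]\oplus[2;\no]$. Its weight $\nu$ space has dimension $2(g-2)+2$, of which $[2;\no]$ contributes $1$. The image of $\beta_1$ contains $[11;\no]=\ad(\La^2V)$, because $[u,\ad(v)]=\ad(uv)$ for a derivation $u$. It contains $[21;1]$, because $[\mu_{123},\kappa_{13}]$ has a weight of norm $4$ and sends $a_3$ to $[a_1,[a_1,a_2]]\neq0$. These two modules already account for $2g-3$ dimensions of weight $\nu$.

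It follows that they make up the entire image, and that the map induced by $\beta_1$ on $\La^2A/(Y\cap\La^2A)$ is injective in weight $\nu$. Its kernel is then zero, so $\ker(\beta_1)\subset Y$. (This recovers Pettet's calculation \cite{Pettet}.)

\subsection{The module $A\otimes P$}
The map $\beta_2$ is onto, since it takes $a_ia_jb_k\otimes b_j^2$ to $\pm a_ib_jb_k$ for $i\neq j$. So it is enough to show that $Y\cap(A\otimes P)$ has codimension at most $\dim B$ in $A\otimes P$.

For $i\neq g$, the bounding pair map from Lemma \ref{lemma:cycles} with $I=\{j\}$ and $y=a_i$ can be chosen to miss the $g$th meridian. Hence $\kappa_{ij}\otimes b_g^2\in Y$. If also $j\neq g$, applying $E_{jk}$ gives $\mu_{ijk}\otimes b_g^2\in Y$. View $\ell\in L$ as a functional on $V$. We have shown that
\begin{equation}\label{eq:ell}
\big(\La^2(\ker\ell)\otimes L+\La^2V\otimes\ell\big)\otimes\ell^2\subset Y
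\end{equation}
for $\ell=b_g$. By $\SL_g(\Q)$ invariance, this holds for all $\ell$.

Let $\phi$ be a functional on $A\otimes P$ that kills $Y\cap(A\otimes P)$. For $\ell,\ell'\in L$, let $F(\ell,\ell')\in\La^2L$ be the functional $\alpha\mapsto\phi(\alpha\ell'\otimes\ell^2)$ on $\La^2V$. The function $F$ is quadratic in $\ell$ and linear in $\ell'$, and it determines $\phi$. By \eqref{eq:ell},
\[
\ell\wedge F(\ell,\ell')=0\qquad\text{and}\qquad F(\ell,\ell)=0 .
\]
Polynomial maps $L\to\La^kL$ form a Koszul complex under $\ell\wedge-$, and this complex is exact for $k<g$. Exactness for $k=2$ gives a bilinear map $N\colon L\times L\to L$ with $F(\ell,\ell')=\ell\wedge N(\ell,\ell')$. Exactness for $k=1$ then gives a linear functional $e$ with $N(\ell,\ell)=e(\ell)\ell$. Subtracting $e(\ell')\ell$ from $N$ makes $N$ alternating and does not change $F$. The space of all $\phi$ thus has dimension at most $\dim\Hom(\La^2L,L)=\dim B$. This completes the proof of Proposition \ref{prop:theta}.

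\begin{proof}[Proof of Theorem \ref{theorem:B}]
For $p+b=1$, dualize Proposition \ref{prop:theta}. For $p=b=0$, apply \eqref{eq:five} to the point pushing subgroup of $\HBI_{g,1}$. The coinvariants of $H_1(\Sigma_g)$ are $H/L=V$, and $J$ maps them isomorphically onto $\omega V$. So $H_2(\HBI_{g,1})\to H_2(\HBI_g)$ is onto. Since $\overline W=W/\omega V$, the cokernel of $\Theta_*$ is
\[
\frac{\im(\beta_1)}{\beta_1(A\wedge\omega V)}\oplus\frac{B}{\beta_2(\omega V\otimes P)}=\frac{\im(\beta_1)}{\ad(\La^2V)}\oplus\frac{B}{\omega L}\cong[21;1]\oplus[1;11].
\]
Its dual is $[1;21]\oplus[11;1]$.
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{Faes} Q. Faes, \emph{The handlebody group and the images of the second Johnson homomorphism}, Algebr. Geom. Topol. 23 (2023). arXiv:2010.16268.

\bibitem{FMS} Q. Faes, G. Massuyeau, and M. Sato, \emph{On the degree-two part of the associated graded of the lower central series of the Torelli group}, arXiv:2407.07981.

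\bibitem{Primer} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Springer, 1991.

\bibitem{GN} S. Garoufalidis and H. Nakamura, \emph{Some IHX-type relations on trivalent graphs and symplectic representation theory}, Math. Res. Lett. 5 (1998).

\bibitem{HS} N. Habegger and C. Sorger, \emph{An infinitesimal presentation of the Torelli group of a surface with boundary}, preprint, 2000.

\bibitem{Hain} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem{Hirose} S. Hirose, \emph{The action of the handlebody group on the first homology group of the surface}, Kyungpook Math. J. 46 (2006).

\bibitem{Holden} A. Holden, \emph{Johnson homomorphisms and the second rational cohomology of handlebody Torelli groups}, arXiv:2509.03742.

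\bibitem{Johnson} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980).

\bibitem{KRW} A. Kupers and O. Randal-Williams, \emph{On the cohomology of Torelli groups}, Forum Math. Pi 8 (2020).

\bibitem{Lindell} E. Lindell, \emph{The walled Brauer category and stable cohomology of $\mathrm{IA}_n$}, arXiv:2404.06263.

\bibitem{MoritaCasson} S. Morita, \emph{Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology 28 (1989).

\bibitem{MoritaTorelli} S. Morita, \emph{On the structure of the Torelli group and the Casson invariant}, Topology 30 (1991).

\bibitem{MoritaLinear} S. Morita, \emph{A linear representation of the mapping class group of orientable surfaces and characteristic classes of surface bundles}, in Topology and Teichm\"uller spaces, World Scientific, 1996.

\bibitem{Pettet} A. Pettet, \emph{The Johnson homomorphism and the second cohomology of $\mathrm{IA}_n$}, Algebr. Geom. Topol. 5 (2005), 725--740.

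\bibitem{Putman} A. Putman, \emph{Calculating the second rational cohomology group of the Torelli group}, arXiv:2604.24733.

\bibitem{Sakasai} T. Sakasai, \emph{The Johnson homomorphism and the third rational cohomology group of the Torelli group}, Topology Appl. 148 (2005).

\bibitem{SS} S. Sam and A. Snowden, \emph{Stability patterns in representation theory}, Forum Math. Sigma 3 (2015).

\bibitem{Stallings} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).

\end{thebibliography}

\end{document}
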